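\documentclass{article}
\usepackage[a4paper,hscale=.67,vscale=.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\title{A short proof that discrete and metric divisorial gonality\\ can be different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\dist}{dist}

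\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of two theorems of van Dobben de Bruyn, Smit and van der Wegen. The first says that the $r$-th divisorial gonality of a metric graph with unit lengths is attained on a regular subdivision of the underlying graph. The second says that for every $k$ some simple bipartite graph has discrete gonality $6k$ and metric gonality $5k$. We obtain the first by rounding chips to the nearest vertex, and the second by applying the pigeonhole principle to three blocks of vertices. The same arguments bound the subdivision in terms of the gonality alone, and produce graphs whose discrete and metric gonality have a ratio approaching at least $3/2$.
\end{abstract}

\section{Introduction}

Since the work of Baker and Norine \cite{BN07}, linear systems on algebraic curves have had a combinatorial counterpart in chip-firing on graphs. The theory comes in two versions, one for finite graphs and one for metric graphs. Existence theorems for curves carry over to metric graphs by specialization \cite{Bak08}, but the resulting divisors may have chips in the interior of edges. Baker conjectured that such chips never give an advantage, which would have implied his Brill--Noether conjecture for finite graphs.

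For a graph $G$, let $\Gamma(G)$ be the metric graph in which all edges of $G$ have length $1$, and let $\sigma_m(G)$ be the graph in which each edge is replaced by a path of $m$ edges. We write $\dgon_r$ for the $r$-th divisorial gonality, and $\dgon$ for $\dgon_1$ (definitions follow in \S\ref{sec:prelims}).

\begin{conjecture}[{\cite[Conj.~3.14]{Bak08}}]\label{conj:Baker}
For all connected loopless multigraphs $G$ and all $r\geq 1$:
\begin{enumerate}[label=(\alph*)]
\item $\dgon_r(\sigma_m(G))=\dgon_r(G)$ for every $m\geq1$;
\item $\dgon_r(\Gamma(G))=\dgon_r(G)$.
\end{enumerate}
\end{conjecture}

Van Dobben de Bruyn, Smit and van der Wegen \cite{DSW22} showed that the two parts are equivalent and that both are false. We reprove their two main theorems in full.

\begin{theorem}[{\cite[Thm.~1.3]{DSW22}}]\label{thm:subdivision}
If $G$ is a connected loopless multigraph and $r\geq1$, then
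\[ \dgon_r(\Gamma(G))=\min_{m\geq1}\dgon_r(\sigma_m(G)). \]
\end{theorem}

The original proof extends an argument from \cite{DG20}. It records, for every test divisor, the slopes of a suitable rational function, and then finds a rational solution of a linear system that keeps all these functions well defined. Our proof in \S\ref{sec:rounding} looks only at the positions of the chips. If their distances to the nearest vertices add up to less than $1$, then moving them to those vertices does not lower the rank. Dirichlet's approximation theorem provides a subdivision in which this condition holds.

The proof also shows that the minimum is attained for some $m\leq d^d$, where $d=\dgon_r(\Gamma(G))$. The bound sketched in \cite[\S3]{DSW22} grows with the size of $G$, and the bound of Christ and Ma \cite{CM23} for the related Brill--Noether existence problem depends on the genus.

\begin{theorem}[{\cite[Thm.~1.4]{DSW22}}]\label{thm:gap}
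For each $k\geq1$ there is a connected, simple, bipartite graph $G_k$ with
\[ \dgon(G_k)=6k\qquad\text{and}\qquad\dgon(\Gamma(G_k))=\dgon(\sigma_2(G_k))=5k. \]
\end{theorem}

In \cite{DSW22}, the case $k=1$ is settled by the ``tricycle'' graphs. A case analysis of Dhar's burning algorithm describes their reduced divisors of positive rank and degree at most $5$, and a further run of the algorithm excludes these divisors. A separate additivity lemma is then used to combine $k$ tricycles. In \S\ref{sec:gap} we use a different graph, in which a count of edge-disjoint paths leaves only three ways to fire. Both lower bounds then follow from one short argument, for all $k$ at once. No burning algorithm or additivity lemma is needed.

The construction owes its shape, and the divisor of degree $5k$, to the tricycle. For $k=1$ it is a tricycle whose cycles are replaced by bundles of six paths, a variation allowed in \cite[\S6]{DSW22}; we do not reprove the statement about the tricycles themselves. Tying vertices together by many parallel edges is a known device \cite{GSW20,DSW22}, and bounding gonality through edge cuts is the idea behind the scramble number \cite{HJJS22}. What we add is the use of such bundles inside the tricycle, the enlargement by a factor $k$, and the pigeonhole argument that results.

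The only result from divisor theory that we use without proof is Luo's theorem on rank-determining sets, which \cite{DSW22} also uses. In \S\ref{sec:closing}, which is not needed for the two theorems, we raise the ratio $6/5$ of Theorem~\ref{thm:gap} towards $3/2$ and list some open questions.

\section{Preliminaries}\label{sec:prelims}

All graphs are finite, connected and loopless, and may have parallel edges. Every graph counts as a subdivision of itself.

\subsection{Divisors on graphs}

A \emph{divisor} on $G$ is an integer combination $D=\sum_v D(v)\,v$ of vertices, and its \emph{degree} is $\sum_vD(v)$. It is \emph{effective} if $D\geq0$, in which case we picture $D(v)$ chips lying on $v$. For $f\colon V(G)\to\Z$, define the divisor $\mdiv(f)$ by
\[ \mdiv(f)(v)=\sum_{vw\in E(G)}\bigl(f(w)-f(v)\bigr), \]
with one term for each edge at $v$. The divisors $D+\mdiv(f)$ are \emph{equivalent} to $D$. We say that $D$ \emph{reaches} $v$ if $D-v$ is equivalent to an effective divisor.

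For $r\geq0$, the \emph{rank} of $D$ is at least $r$ if $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$. It is $-1$ if this fails for $r=0$. The least degree of a divisor of rank at least $r$ is the \emph{$r$-th divisorial gonality} $\dgon_r(G)$. Asking for rank exactly $r$ gives the same number, because removing a chip lowers the rank by at most $1$.

\subsection{Valid sets}

Let $D$ be effective. A set $A\subseteq V(G)$ is \emph{valid} for $D$ if each $v\in A$ has at least as many chips as it has edges leaving $A$. \emph{Firing} $A$ sends one chip along each of these edges, and produces the equivalent effective divisor $D+\mdiv(\mathbf 1_A)$. Since every edge leaving a valid set has a chip of its own, we get the following.

\begin{observation}\label{obs:paths}
Let $A$ be valid for $D$, and take $t$ edge-disjoint paths from $A$ to its complement. Then $D$ has $t$ distinct chips in $A$, one on each path. In particular, $t\leq\deg(D)$.
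\end{observation}

The next lemma is a well-known property of $q$-reduced divisors \cite[Prop.~3.1]{BN07}. We give a direct proof, by the usual device of taking pointwise maxima (see e.g.\ \cite{HMY12}).

\begin{lemma}\label{lem:base}
Let $q\in V(G)$. Every divisor of positive rank is equivalent to an effective divisor $D$ such that, whenever $D(v)=0$, some valid set for $D$ contains $q$ but not $v$.
\end{lemma}

\begin{proof}
Let $D_0$ have positive rank. For each vertex $v$, choose $f_v$ with $D_0+\mdiv(f_v)\geq v$ and $f_v(q)=0$. Put $g=\max_vf_v$ and $D=D_0+\mdiv(g)$. If $g(x)=f_v(x)$, then $\mdiv(g)(x)\geq\mdiv(f_v)(x)$, so $D$ is effective.

Given $v$, let $h=f_v-g$ and $A=\{x: h(x)=0\}$. Then $h\leq0$, $q\in A$ and $D+\mdiv(h)\geq v$. For $x\in A$, the number of edges leaving $A$ at $x$ is at most $-\mdiv(h)(x)\leq D(x)$, so $A$ is valid. If $v\in A$, then $D(v)\geq1-\mdiv(h)(v)\geq1$.
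\end{proof}

\subsection{Metric graphs and rank-determining sets}

Replacing the edges of a graph $G$ by intervals of positive length gives a \emph{metric graph} $\Gamma$ with \emph{model} $G$. Divisors on $\Gamma$ are finite integer combinations of arbitrary points. A \emph{rational function} is a continuous piecewise linear map $f\colon\Gamma\to\R$ with integer slopes and finitely many pieces, and $\mdiv(f)(x)$ is the sum of its outgoing slopes at $x$. Equivalence, rank and gonality are then defined as above.

Multiplying all lengths by a constant does not affect ranks. Also, divisors that are equivalent on $G$ are equivalent on $\Gamma(G)$, as one sees by extending functions linearly along the edges.

\begin{theorem}[{\cite[Thm.~1.6]{Luo11}}]\label{thm:Luo}
Let $D$ be a divisor on a metric graph $\Gamma$ with loopless model $G$, and let $r\geq0$. If $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$ supported on $V(G)$, then $\rank_\Gamma(D)\geq r$.
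\end{theorem}

\section{Equivalence of the two parts of Conjecture~\ref{conj:Baker}}\label{sec:rounding}

In this section we round divisors from a metric graph to its vertices. The rational functions are rounded along with them, using a common threshold as in the familiar rounding of the minimum cut linear program.

\begin{lemma}\label{lem:rounding}
Let $H$ be a graph, let $p_1,\dots,p_d\in\Gamma(H)$, and let $v_j$ be a vertex nearest to $p_j$. If $\sum_j\dist(p_j,v_j)<1$, then
\[ \rank_H(v_1+\dots+v_d)\geq\rank_{\Gamma(H)}(p_1+\dots+p_d). \]
\end{lemma}

\begin{proof}
Write $D=\sum_jp_j$ and $D'=\sum_jv_j$. Let $E$ be an effective divisor on $H$, and let $f$ be a rational function with $D-E+\mdiv(f)\geq0$. It suffices to find $g\colon V(H)\to\Z$ with $D'-E+\mdiv(g)\geq0$.

For an edge $e$ with endpoint $v$, let $s(e,v)$ be the outgoing slope of $f$ at $v$ along $e$. Let $n(e,v)$ be the number of chips $p_j$ in the interior of $e$ with $v_j=v$, and let $\delta(e,v)$ be the sum of their distances to $v$. Walk along $e$ from $v$ to its other endpoint $w$. The slope of $f$ can drop only at chips of $D$, and by at most $1$ per chip. A drop of $1$ at $p_j$ lowers the final value by the length that remains, which is at most $1$ if $v_j=v$ and equals $\dist(p_j,w)$ if $v_j=w$. Hence
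\begin{equation}\label{eq:edge}
f(w)\geq f(v)-\delta(e,w)+s(e,v)-n(e,v).
\end{equation}
The equality
\begin{equation}\label{eq:floor}
\lfloor f(v)+\theta-\delta(e,w)\rfloor=\lfloor f(v)+\theta\rfloor
\end{equation}
fails for a set of $\theta\in[0,1)$ of measure $\delta(e,w)$. Over all edges and both directions, these measures add up to $\sum_j\dist(p_j,v_j)<1$. So some $\theta$ satisfies \eqref{eq:floor} in all cases. Put $g(v)=\lfloor f(v)+\theta\rfloor$. Since $s(e,v)-n(e,v)$ is an integer, \eqref{eq:edge} and \eqref{eq:floor} give
\[ g(w)-g(v)\geq s(e,v)-n(e,v). \]
Summing over the edges at $v$ yields $\mdiv(g)(v)\geq\mdiv(f)(v)-\bigl(D'(v)-D(v)\bigr)$. Therefore $D'-E+\mdiv(g)\geq D-E+\mdiv(f)\geq0$ at every vertex.
\end{proof}

When no chip has to move, we recover two known facts (\cite[Thm.~1.3]{HKN13} and a special case of \cite[Lem.~2.6]{DG20}).

\begin{corollary}\label{cor:rank}
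Let $D$ be an effective divisor on a graph $H$.
\begin{enumerate}[label=(\alph*)]
\item We have $\rank_H(D)=\rank_{\Gamma(H)}(D)$.
\item If $H$ is a subdivision of $G$ and $D$ reaches every vertex of $G$, then $\rank_H(D)\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), Lemma~\ref{lem:rounding} gives ``$\geq$'' and Theorem~\ref{thm:Luo} gives ``$\leq$''. For (b), apply Theorem~\ref{thm:Luo} to the model $G$ of $\Gamma(H)$ and use (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}]
Put $d=\dgon_r(\Gamma(G))$. Scaling $\Gamma(G)$ by a factor $m$ gives $\Gamma(\sigma_m(G))$, so $d\leq\dgon_r(\sigma_m(G))$ for all $m$ by Corollary~\ref{cor:rank}(a).

Now let $p_1+\dots+p_d$ have rank at least $r$ on $\Gamma(G)$, and let $x_j\in[0,1]$ be the position of $p_j$ along an edge. By Dirichlet's approximation theorem, there is an integer $1\leq m\leq d^d$ such that every $mx_j$ is at distance less than $1/d$ from an integer. (Two of the points $t(x_1,\dots,x_d)\bmod 1$ with $t=0,\dots,d^d$ lie in the same half-open cube of side $1/d$.) After scaling by $m$, each $p_j$ is thus at distance less than $1/d$ from a vertex of $\sigma_m(G)$. Lemma~\ref{lem:rounding} gives $\dgon_r(\sigma_m(G))\leq d$.
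\end{proof}

\section{Graphs with discrete gonality $6k$ and metric gonality $5k$}\label{sec:gap}

In this section we fix $k\geq1$ and obtain $G_k$ as a subdivision of the following graph.

\begin{definition}\label{def:T}
The graph $T_k$ has a \emph{centre} $c$ and three disjoint \emph{blocks} $B_1,B_2,B_3$ of $2k$ further vertices each. Write $B=B_1\cup B_2\cup B_3$. There are three kinds of edges:
\begin{itemize}
\item \emph{spokes}: one edge from $c$ to each vertex of $B$;
\item \emph{links}: a perfect matching on $B$, with $k$ edges between each pair of blocks;
\item \emph{braces}: $6k$ parallel edges between any two vertices of the same block.
\end{itemize}
In a subdivision of $T_k$, we use the same names for the corresponding paths.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7,
  vertex/.style={circle,fill=black,inner sep=1.4pt},
  mid/.style={circle,draw,fill=white,inner sep=1.4pt}]
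\foreach \i in {1,2,3} {
  \begin{scope}[rotate={120*\i-30}]
    \draw[black!15,line width=12pt,line cap=round] (-33:1) arc (-33:33:1);
    \node at (0:1.35) {$B_{\i}$};
  \end{scope}
}
\foreach \i in {1,2,3} {
  \begin{scope}[rotate={120*\i-30}]
    \foreach \a in {-33,-11,11,33} { \draw (0,0) -- (\a:1); }
    \draw[red!80!black,thick] (33:1) -- node[mid] {} (87:1);
    \draw[red!80!black,thick] (11:1) .. controls (30:1.7) and (90:1.7) .. node[mid] {} (109:1);
  \end{scope}
}
\foreach \i in {1,2,3} {
  \foreach \a in {-33,-11,11,33} { \node[vertex] at ({120*\i-30+\a}:1) {}; }
}
\node[vertex] at (0,0) {};
\node at (270:.3) {$c$};
\end{tikzpicture}
\caption{The graph $T_2$. The braces lie in the shaded blocks and are not drawn. The links are red, with their midpoints marked.}
\end{figure}

We begin with the upper bounds, each of which takes a single firing move per block.

\begin{proposition}\label{prop:upper}
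Let $G$ be a subdivision of $T_k$ in which no link is subdivided. Then $\dgon(\sigma_2(G))\leq5k$ and $\dgon(G)\leq6k$.
\end{proposition}

\begin{proof}
In any subdivision of $T_k$, let $U_i$ consist of $B_i$ and the interior vertices of the spokes and braces that meet $B_i$. The edges leaving $U_i$ are $2k$ edges to $c$ and the first edges of the $2k$ links at $B_i$. Suppose that there are $2k$ chips on $c$ and a chip on the outer end of each of these link edges. Then the complement of $U_i$ is valid, and firing it puts a chip on every vertex of $B_i$.

On $\sigma_2(G)$, place $2k$ chips on $c$ and one on the midpoint of each of the $3k$ links. The move above is then available for all $i$. On $G$, place $2k$ chips on $c$ and one on each vertex of $B_1\cup B_2$. The move is then available for $i=3$. Both divisors reach all vertices of $T_k$, so they have positive rank by Corollary~\ref{cor:rank}(b).
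\end{proof}

The two lower bounds are proved together.

\begin{proposition}\label{prop:lower}
Let $H$ be a subdivision of $T_k$. Then $\dgon(H)\geq5k$. If no link is subdivided, then $\dgon(H)\geq6k$.
\end{proposition}

\begin{proof}
Suppose that $D$ has positive rank and $\deg(D)<6k$, and choose it as in Lemma~\ref{lem:base} with $q=c$. Call a block \emph{full} if each of its vertices has a chip. Since $|B|=6k$, some block is not full.

Let $B_i$ be any block that is not full, and let $A$ be a valid set that contains $c$ and misses a vertex of $B_i$. By Observation~\ref{obs:paths}, there cannot be $6k$ edge-disjoint paths from $A$ to its complement. Because of the braces, every block is therefore contained in $A$ or disjoint from $A$. Moreover, there are $6k$ edge-disjoint paths from $c$ to the union of any two blocks: the $4k$ spokes to those blocks, and the $2k$ spokes to the third block, each continued along a link. So $A$ is disjoint from $B_i$ and contains the other two blocks. All spokes and links that end in $B_i$ thus start in $A$, and Observation~\ref{obs:paths} shows that:
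\begin{enumerate}[label=(\roman*)]
\item at least $2k$ chips lie on the spokes, outside $B$;
\item every link with an end in $B_i$ carries a chip outside $B_i$.
\end{enumerate}

It follows that every link carries a chip, either by (ii) or because its ends lie in full blocks. The $3k$ links are vertex-disjoint and meet the spokes only in $B$. Together with (i), this gives $\deg(D)\geq5k$.

Now assume that no link is subdivided, and let $B_i'\subseteq B$ be the set of vertices matched to $B_i$ by the links. Then (ii) says that every vertex of $B_i'$ has a chip. So for each $i\in\{1,2,3\}$, the chips cover $B_i$ or they cover $B_i'$. One of these two alternatives holds for two values of $i$. The sets $B_1,B_2,B_3$ are disjoint, and so are $B_1',B_2',B_3'$, so at least $4k$ chips lie on $B$. Together with (i), this gives $\deg(D)\geq6k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
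The links form a matching, so we can colour the vertices of $T_k$ black and white such that the ends of each link differ in colour. Subdivide every spoke and every brace, into two edges if its ends have the same colour and into three otherwise. The resulting graph $G_k$ is simple and bipartite, and its links are not subdivided.

Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\dgon(G_k)=6k$, and $\dgon(\sigma_m(G_k))\geq5k$ for all $m$, with equality for $m=2$. By Theorem~\ref{thm:subdivision}, $\dgon(\Gamma(G_k))=5k$.
\end{proof}

\section{Larger ratios and open questions}\label{sec:closing}

Let $\rho$ be the supremum of $\dgon(G)/\dgon(\Gamma(G))$ over all graphs $G$. The problem of finding $\rho$ is raised in \cite[\S6]{DSW22}, where the bounds $6/5\leq\rho\leq2$ are obtained. Using more than three blocks improves the lower bound to $\rho\geq3/2$.

\begin{proposition}
For each $n\geq3$ there is a graph $F_n$ with
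\[ \dgon(F_n)\geq\tfrac34n^2-n\qquad\text{and}\qquad\dgon(\Gamma(F_n))\leq\tfrac12(n-1)(n+2). \]
\end{proposition}

\begin{proof}
Take a centre $c$ and blocks $B_i=\{x_{ij}:1\leq j\leq n,\ j\neq i\}$ for $1\leq i\leq n$. Add a spoke from $c$ to each $x_{ij}$, a link $x_{ij}x_{ji}$ for each $i<j$, and $n^2$ braces between any two vertices of the same block. As in Proposition~\ref{prop:upper}, the divisor with $n-1$ chips on $c$ and one on the midpoint of each link has positive rank on $\sigma_2(F_n)$. By Theorem~\ref{thm:subdivision}, this gives the second inequality.

For the first, let $D$ be a divisor of positive rank on $F_n$, chosen as in Lemma~\ref{lem:base} with $q=c$. We may assume that $\deg(D)<n^2$. Let $I$ be the set of all $i$ for which $B_i$ is not full. For $i\in I$, choose a valid set $A_i$ that contains $c$ and misses a vertex of $B_i$. Because of the braces, the complement of $A_i$ is a union of blocks, say $s_i$ of them. The spokes give $D(c)\geq(n-1)s_i$.

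We count the vertices $x_{ji}$ without a chip. Each has $j\in I$, so at most $|I|(n-|I|)\leq n^2/4$ of them have $i\notin I$. If $i\in I$, then $x_{ji}$ has the neighbour $x_{ij}$ outside $A_i$, so it lies outside $A_i$ as well. For fixed $i\in I$, this leaves at most $s_i-1\leq(n-1)s_i/n\leq D(c)/n$ values of $j$. In total, at most $n^2/4+D(c)$ of the $n(n-1)$ block vertices have no chip. Hence $\deg(D)\geq n(n-1)-n^2/4$.
\end{proof}

The following questions are left open.
\begin{enumerate}
\item Where in the interval $[3/2,2]$ does $\rho$ lie?
\item Can the bound $m\leq d^d$ from the proof of Theorem~\ref{thm:subdivision} be replaced by a polynomial in $d$?
\item Is there a graph $G$ with $\dgon(\Gamma(G))\leq4$ and $\dgon(G)>\dgon(\Gamma(G))$?
\end{enumerate}

\end{document}
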